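\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\title{Ex-Ante Ambiguous Persuasion: A Least-Squares Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a sender and a receiver both have maxmin expected utility (MEU) preferences, and the receiver chooses a message-contingent plan ex ante. \citet{cheng2020} proves, using Sion's minimax theorem and the existence of saddle points, that ambiguous experiments do not raise the sender's optimal payoff. This paper gives a proof that consists of one minimization and one derivative: any ambiguous experiment can be replaced by its element that minimizes the receiver's sum of squared positive regrets. No minimax, separation, duality, or fixed-point theorem is used. The same lines cover heterogeneous priors and every receiver who strictly prefers a uniform increase in expected payoff, whether ambiguity averse or not.
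\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{kamenica2011}, a sender influences a receiver by committing to a statistical experiment. \citet*{bll2019} (BLL henceforth) let the sender commit to a set of experiments, with neither player knowing which one will be run. They find that this can help the sender when both players have MEU preferences \citep{gilboa1989} and the receiver optimizes after each message. \citet[Theorem 1]{cheng2020} shows that the gain vanishes when the receiver instead optimizes over plans before the message arrives.

That proof treats the receiver's problem as a zero-sum game against Nature. It cites the minimax theorem of \citet{sion1958} to give the game a value, cites a second result to obtain saddle points, and takes Nature's side of a saddle point as the sender's statistical experiment. Nearly all of the work is done inside the cited results. Can the experiment be found directly?

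This paper finds it by least squares. Fix a plan for the receiver. Under each experiment, measure how much the receiver would gain by switching to each pure plan, and call these gains \emph{regrets}. Select the experiment with the smallest sum of squared positive regrets. If that sum is zero, the fixed plan is a best response to the selected experiment. If it is not, the remaining regrets are the weights of a mixed plan that does better under \emph{every} experiment in the set. The following example, whose payoffs and ambiguous experiment are those of \citet[Example 1]{cheng2020}, illustrates the second case.

\begin{example}\label{ex:voter}
A voter picks policy $S$ (the status quo) or $N$ (a new policy). The states $\omega_1,\omega_2$ have equal probability, and the voter's payoffs are
\begin{center}
\begin{tabular}{ccc}
 & $\omega_1$ & $\omega_2$\\ \hline
$S$ & $0$ & $0$\\
$N$ & $1$ & $-1/2$
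\end{tabular}
\end{center}
There are two messages. In state $\omega_i$, message $m_i$ is sent with probability $q$, and all that is known is $q\in[0,1]$. The sender wants the plan $SS$, which picks $S$ after both messages.
\end{example}

Relative to $SS$, the regrets for the plans $NN$, $NS$, and $SN$ are $1/4$, $(3q-1)/4$, and $(2-3q)/4$. The sum of their squared positive parts is smallest at $q=1/2$, where they equal $1/4$, $1/8$, and $1/8$. Mixing the three plans in these proportions means choosing $N$ with probability $3/4$ after either message. This beats $SS$ by $3/16$ for every $q$, so $SS$ is not ex-ante optimal. The proof of Theorem \ref{thm:main} shows that the first-order condition makes this recipe work in every game.

Section \ref{sec:lit} credits earlier work, and Section \ref{sec:model} sets up the game. Section \ref{sec:main} contains the entire proof and then an extension. Section \ref{sec:discussion} compares the proof with the minimax approach. The proof of Theorem \ref{thm:main} does not depend on the appendices.

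\subsection{Related Literature}\label{sec:lit}

Theorem \ref{thm:main} is due to \citet{cheng2020}. So is the strategy of finding, inside the ambiguous experiment, a statistical experiment that induces the same plan. What changes here is how that experiment is obtained. In later work, \citet{cheng2025} adds ambiguity about the prior and again characterizes best responses through Sion's theorem, and \citet*{ckmr2024} study when a sender with smooth ambiguity preferences can gain. I know of no earlier proof of Theorem \ref{thm:main} that avoids a minimax or separation theorem.

The tools are classical. That an undominated plan is a best response to some belief is the lemma of \citet{wald1949} and \citet{pearce1984}; the version needed here is derived, not assumed. Nearest-point arguments for zero-sum games appear in \citet{vnm1944}, and least-squares residuals are used to prove theorems of the alternative by \citet{dax1997} and \citet*{contesse2017}. Weighting strategies by their positive regrets, with the sum of squares as a potential, is the idea behind the dynamics of \citet{brown1950}, \citet{blackwell1956}, and \citet{hart2000}; see also the proof of the minimax theorem by \citet{lehrer2007}. The contribution of this paper is to minimize that potential directly over the ambiguous experiment, with regrets measured from the plan the sender induces. This settles the persuasion problem in a single step.

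\section{The Ex-Ante Persuasion Game}\label{sec:model}

The model is that of \citet{cheng2020}. The sets $\Omega$ of \emph{states}, $A$ of \emph{actions}, and $M$ of \emph{messages} are finite and nonempty. The common prior is $p\in\Delta(\Omega)$, and $u_s(a,\omega)$ and $u_r(a,\omega)$ are the payoffs of the sender and the receiver.\footnote{\citet{cheng2020} also assumes that $p$ has full support and that $|M|\geq\min\{|\Omega|,|A|\}$. The proof below needs neither assumption.} A \emph{statistical experiment} is a map $\pi:\Omega\to\Delta(M)$, and a \emph{plan} is a map $f:M\to\Delta(A)$. Player $i\in\{s,r\}$ has expected payoff
\[
U_i(\pi,f)=\sum_{\omega,m,a}p(\omega)\,\pi(m|\omega)\,f(m)(a)\,u_i(a,\omega),
\]
which is linear in $\pi$ and linear in $f$. Let $\mathcal F$ be the set of plans and $D\subseteq\mathcal F$ the finite set of \emph{pure} plans, which assign one action to each message. Every $\pi$ has a best response in $D$, obtained by picking a best action message by message.

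With ties broken in the sender's favor, the \emph{Bayesian persuasion program} is
\[
\max_{\pi,f}\ U_s(\pi,f)\quad\text{subject to}\quad f\in\arg\max_{g\in\mathcal F}U_r(\pi,g).
\]
Its feasible set is nonempty and compact, so the maximum is attained.

An \emph{ambiguous experiment} is a nonempty, closed, and convex set $\Pi$ of statistical experiments. It is compact, being closed and bounded in $\mathbb R^{\Omega\times M}$. An MEU player evaluates a plan by $U_i^{MEU}(\Pi,f)=\min_{\pi\in\Pi}U_i(\pi,f)$. The receiver sees $\Pi$ and picks a plan before any message is drawn, so the \emph{ambiguous persuasion program} is
\[
\max_{\Pi,f}\ U_s^{MEU}(\Pi,f)\quad\text{subject to}\quad f\in\arg\max_{g\in\mathcal F}U_r^{MEU}(\Pi,g).
\]

\section{No Gains, by Least Squares}\label{sec:main}

\begin{theorem}[\citealp{cheng2020}]\label{thm:main}
With an MEU sender and an MEU receiver, the ambiguous and Bayesian persuasion programs have the same maximum value.
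\end{theorem}

The proof selects the experiment in $\Pi$ that comes closest to making the receiver's plan a best response, and differentiates to show that it does so exactly. Write $x^+=\max\{x,0\}$. The function $x\mapsto(x^+)^2$ is differentiable everywhere, with derivative $2x^+$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
The Bayesian program is the ambiguous program restricted to singletons. It therefore suffices to take a best response $f$ to an ambiguous experiment $\Pi$ and find $\pi^*\in\Pi$ to which $f$ is a best response, since then $U_s^{MEU}(\Pi,f)\leq U_s(\pi^*,f)$.

For $d\in D$, define the regret $R_d(\pi)=U_r(\pi,d)-U_r(\pi,f)$. By compactness, some $\pi^*$ minimizes
\[
L(\pi)=\sum_{d\in D}\bigl(R_d(\pi)^+\bigr)^2
\]
over $\Pi$. Put $w_d=R_d(\pi^*)^+$. For each $\pi\in\Pi$, the segment from $\pi^*$ to $\pi$ lies in $\Pi$. The derivative of $L$ at $\pi^*$ along this segment, $2\sum_d w_d\,[R_d(\pi)-R_d(\pi^*)]$, is thus nonnegative. As $w_dR_d(\pi^*)=w_d^2$, this says
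\begin{equation}\label{eq:key}
\sum_{d\in D}w_d\,\bigl[U_r(\pi,d)-U_r(\pi,f)\bigr]\ \geq\ \sum_{d\in D}w_d^2\qquad\text{for all }\pi\in\Pi.
\end{equation}

Suppose $W=\sum_d w_d>0$. By \eqref{eq:key}, the plan $g=\sum_d(w_d/W)\,d$ pays the receiver at least $\sum_d w_d^2/W>0$ more than $f$ under every $\pi\in\Pi$. Then $U_r^{MEU}(\Pi,g)>U_r^{MEU}(\Pi,f)$, a contradiction. Hence every $w_d$ is zero. No pure plan beats $f$ under $\pi^*$, so $f$ is a best response to $\pi^*$.
\end{proof}

\subsection{On the Robustness of the Proof}\label{sec:robust}

The receiver's attitude toward ambiguity enters the proof only once, to rule out a plan that beats $f$ by a fixed margin throughout $\Pi$. Call a receiver \emph{monotone} if they strictly prefer any such plan to $f$ and maximize expected utility when $\Pi$ is a singleton.

\begin{theorem}\label{thm:robust}
An MEU sender cannot gain from ambiguity against any monotone receiver. This remains true if the players have different priors and the sender may choose any nonempty set of experiments.
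\end{theorem}

Appendix \ref{app:robust} gives the formal statement and its short proof. Theorem \ref{thm:robust} contains the two positive parts of \citet[Theorem 2]{cheng2020}, on heterogeneous priors and on Uncertainty Averse receivers. For the second part, the representation must be read as strictly increasing in expected utility. The original proof uses this reading, and Example \ref{ex:flat} in the appendix shows that the claim fails without it. Since no concavity or quasi-concavity is needed, Theorem \ref{thm:robust} also covers ambiguity-seeking receivers.

\section{Comparison with the Minimax Approach}\label{sec:discussion}

Three observations explain in what sense the proof is simpler.

\paragraph{Nothing Is Delegated.} The proof in Section \ref{sec:proof} is about as long as the original with its two citations left unproved. Its only inputs are that a continuous function attains its minimum on a compact set, and that a differentiable function on $[0,1]$ minimized at $0$ has a nonnegative right derivative there. To make the original self-contained, one must add a proof of a minimax theorem, such as that of \citet{komiya1988}. The half-page induction of \citet{loomis1946}, presented in \citet{vonstengel2022}, is shorter. It treats matrix games, however, so a further compactness argument is needed to reach a general $\Pi$.

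\paragraph{Nature's Problem Is Never Solved.} A saddle point supplies an experiment with two properties: it makes $f$ a best response, and it is the receiver's worst case for $f$. The theorem needs only the first. Dropping the second removes the value of the game and the exchange of maximum and minimum, and leaves a differentiable objective with an explicit first-order condition. It is also what allows Theorem \ref{thm:robust} to be proved by the same lines.

\paragraph{Citing Minimax Cites the Difficulty.} Appendix \ref{app:minimax} derives the minimax theorem for matrix games from Theorem \ref{thm:main} by a short direct construction. Any proof of Theorem \ref{thm:main} must therefore do the work of that theorem somewhere. Here the work is inequality \eqref{eq:key}.

\begin{appendices}

\section{Formal Statement and Proof of Theorem \ref{thm:robust}}\label{app:robust}

\subsection{Monotone Receivers}

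Compute $U_i$ with player $i$'s own prior $p_i$. Given a nonempty set $\Pi$ of experiments, the sender evaluates $f$ by $\inf_{\pi\in\Pi}U_s(\pi,f)$, and the receiver maximizes a function $V(\Pi,\cdot)$. The receiver is \emph{monotone} if $V(\{\pi\},f)=U_r(\pi,f)$ and
\begin{equation}\label{eq:mono}
\inf_{\pi\in\Pi}\bigl[U_r(\pi,g)-U_r(\pi,f)\bigr]>0\quad\Longrightarrow\quad V(\Pi,g)>V(\Pi,f).
\end{equation}
For instance, this holds for $\alpha\inf_\Pi U_r+(1-\alpha)\sup_\Pi U_r$ with any $\alpha\in[0,1]$. Theorem \ref{thm:robust} asserts that the sender's best payoff over pairs $(\Pi,f)$ with $f\in\arg\max_g V(\Pi,g)$ is attained by a singleton $\Pi$.

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $f$ maximize $V(\Pi,\cdot)$, and let $K$ be the closed convex hull of $\Pi$. Minimize $L$ over $K$ to obtain $\pi^*$ and the weights $w_d$. The derivation of \eqref{eq:key} used only the linearity of $U_r$, so \eqref{eq:key} holds on $K\supseteq\Pi$. If some $w_d$ were positive, \eqref{eq:mono} would give $V(\Pi,g)>V(\Pi,f)$ for the mixture $g$. Hence $f$ is a best response to $\pi^*$. Finally, $U_s(\cdot,f)$ is linear and continuous, so $\inf_\Pi U_s(\cdot,f)=\min_K U_s(\cdot,f)\leq U_s(\pi^*,f)$.
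\end{proof}

\subsection{Uncertainty Averse Receivers}

Let $\Pi$ be closed and convex, and let $T=[\min u_r,\max u_r]$. Index joint priors by the experiments that induce them. The Uncertainty Averse receiver \citep{cerreia2011} considered by \citet{cheng2020} then has
\[
V(\Pi,f)=\min_{\pi\in\Pi}G_\Pi\bigl(U_r(\pi,f),\pi\bigr).
\]
Here $G_\Pi:T\times\Pi\to(-\infty,\infty]$ is lower semicontinuous and quasi-convex. It is increasing and continuous in its first argument, finite when that argument is $\min T$, and satisfies $\min_{\pi}G_\Pi(t,\pi)=t$. Read ``increasing'' strictly: $G_\Pi(t,\pi)<G_\Pi(t',\pi)$ whenever $t<t'$ and the right side is finite.

Such a receiver is monotone. The normalization gives $V(\{\pi\},f)=U_r(\pi,f)$. Suppose $g$ beats $f$ throughout $\Pi$, and let $\pi$ attain $V(\Pi,g)$. This value is at most $\max T$ and so is finite. Thus
\[
V(\Pi,f)\leq G_\Pi\bigl(U_r(\pi,f),\pi\bigr)<G_\Pi\bigl(U_r(\pi,g),\pi\bigr)=V(\Pi,g).
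\]
The next example shows that weak monotonicity of $G_\Pi$ would not be enough.

\begin{example}\label{ex:flat}
Take two equally likely states and two messages. Actions $a$, $b$, and $c$ pay the receiver $(2,0)$, $(0,2)$, and $(0,0)$ across the states. The sender gets $1$ from $c$ and $0$ otherwise. Let $\pi^0$ send $m_i$ in state $\omega_i$, let $\pi^1$ be uninformative, and let $\Pi$ be the segment joining them. Set $G_\Pi(t,\pi^0)=t$, and $G_\Pi(t,\pi)=\max\{t,1\}$ for the other $\pi\in\Pi$.
\end{example}

Action $c$ is optimal at no belief, so the Bayesian value is $0$. The set $\{G_\Pi\leq z\}$ is $\{t\in T:t\leq z\}\times\{\pi^0\}$ for $z<1$ and $\{t\in T:t\leq z\}\times\Pi$ for $z\geq1$. These sets are closed and convex, and $G_\Pi$ meets all the conditions above except strictness. No plan earns more than $1$ under $\pi^1$, so $V(\Pi,\cdot)\leq1$. Let $f$ mix equally between $a$ and $c$ after $m_1$, and between $b$ and $c$ after $m_2$. Then $U_r(\pi^0,f)=1$ and $V(\Pi,f)=1$. So $f$ is a best response, and it gives the sender $1/2>0$ under every experiment.

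\section{Theorem \ref{thm:main} Yields the Minimax Theorem}\label{app:minimax}

Let $B$ be a real matrix with rows $i\in I$ and columns $j\in J$. Subtract a constant from its entries so that $\max_{y\in\Delta(I)}\min_j\sum_i y_iB_{ij}=0$. The minimax theorem amounts to the existence of $x\in\Delta(J)$ with $Bx\leq0$. Put $h_j=\max_iB_{ij}$. If some $h_j\leq0$, take $x$ concentrated on $j$. Otherwise, consider the following persuasion game.

The states are the columns, with prior $p(j)=c/h_j$ for a normalizing constant $c>0$. The actions are the rows and an extra action $0$. The receiver gets $B_{ij}$ from row $i$ in state $j$, and nothing from action $0$. The sender gets $1$ from action $0$ and nothing otherwise. The messages are the columns and an extra message $0$. Let $\pi_j$ send message $0$ in state $j$ and message $k$ in each state $k\neq j$, and let $\Pi$ be the convex hull of the $\pi_j$. Let $f$ take action $0$ after message $0$, and a row maximizing $B_{ik}$ after message $k$.

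Under every $\pi_j$, the plan $f$ pays the receiver $\sum_{k\neq j}p(k)h_k=(|J|-1)c$. For any plan $g$, the normalization of $B$ provides a state $j$ in which the mixed action $g(0)$ earns at most zero. Hence $U_r(\pi_j,g)\leq(|J|-1)c$. So $f$ is a best response to $\Pi$, and the sender's MEU payoff is $\min_jp(j)>0$.

By Theorem \ref{thm:main}, the Bayesian value is positive. Action $0$ is therefore optimal for the receiver at some posterior $x\in\Delta(J)$, which means $Bx\leq0$.

\end{appendices}
\end{document}
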